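\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idd}{\mathfrak{d}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Rank}{Rank}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Class groups of small exponent]{Short proofs of discriminant bounds for
imaginary quadratic class groups of small exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elsenhans, Kl\"uners and Nicolae tabulated the imaginary quadratic fields with
$|D|\le 3.1\cdot10^{20}$ whose class group has exponent at most $8$, and proved
completeness statements for this table. For all exponents other than $8$ we
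derive these statements from the table with no further computer search and
without the theorems of Tatuzawa and Chen. We also give a short proof of their
discriminant bound for exponent $2^r$, for every $r$. We do not reprove the
table, and for exponent $8$ we only reach the bound $10^{70}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $D$ is the discriminant of an imaginary quadratic field $K$. We
write $h(D)$ and $E(D)$ for the order and the exponent of the class group
$\Cl(D)$, and $\chi=\chi_D$ for the Kronecker symbol. As in \cite{EKN}, a
\emph{Siegel zero} is a real zero $\beta$ of $L(s,\chi)$ with
$1-\frac1{4\log|D|}\le\beta<1$. By ERH we mean the Riemann hypothesis for the
functions $\zeta_K$. We put
$$X:=3.1\cdot10^{20}.$$

Boyd and Kisilevsky \cite{BoKi} and Weinberger \cite{We} deduced from ERH that
$E(D)$ tends to infinity. Weinberger also used Tatuzawa's theorem \cite{Tat} to
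determine the fields of exponent $2$ up to one possible exception. Elsenhans,
Kl\"uners and Nicolae \cite[Theorem 1]{EKN} found by computer the $1555$ fields
with $|D|\le X$ and $E(D)\le8$. By \cite[Theorem 2]{EKN}, their table is complete
under ERH for the exponents $1,\dots,5$ and $8$. For the exponents $2,4,8$ it is
complete if there are no Siegel zeros, and in any case it lacks at most one
field. For these three exponents the proof combines the estimates of Tatuzawa
and Chen \cite{Ch} with a second computation, a recursive search through
factorizations of $D$ which is pruned by partial R\'edei matrices.

In this note we prove the following result. Every numerical step can be checked
on a pocket calculator.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] Under ERH, every $D$ with $|D|\ge X$ has $E(D)>5$.
\item[(b)] Unconditionally, at most one $D$ satisfies
$$\bigl(E(D)\mid4\text{ and }|D|\ge X\bigr)\quad\text{or}\quad
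\bigl(E(D)=8\text{ and }|D|\ge10^{70}\bigr).$$
If this $D$ exists, then $L(s,\chi_D)$ has a Siegel zero.
\end{enumerate}
\end{theorem}

The table covers $|D|\le X$, so Theorem \ref{main} gives every assertion of
\cite[Theorem 2]{EKN} about the exponents $1,\dots,5$. For exponent $4$, the
theoretical bound in \cite{EKN} is about $2.38\cdot10^{34}$. Lowering it to $X$
is what removes the second computation.

The same method gives \cite[Theorem 4]{EKN} at full strength. Write $p_n$ for
the $n$-th prime and $d_n:=p_1\cdots p_n$.

\begin{theorem}\label{power}
Let $r,N\ge1$ be integers with
$$d_N\ge e^{11.2},\qquad p_N^{\frac12-\frac1{\log d_N}}\ge2^r,\qquad
\frac{0.655}{\pi e}\cdot\frac{\sqrt{d_N}}{\log d_N}\ge2^{r(N-1)}.$$
Then at most one $D$ satisfies $|D|\ge d_N$ and $E(D)\mid2^r$. If this $D$
exists, then $L(s,\chi_D)$ has a Siegel zero.
\end{theorem}

These results fall short of the main theorems of \cite{EKN} in two respects. We
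have no new proof of the table, which remains a machine computation. And for
exponent $8$ we lower the theoretical bound from about $3.17\cdot10^{110}$ to
$10^{70}$, but the range $X<|D|<10^{70}$ still needs the search of \cite{EKN}.

The proofs of Theorems \ref{main} and \ref{power} use nothing from \cite{EKN}.
They rest on genus theory and textbook properties of Dedekind zeta functions.
Several of the ideas are old. Lemma \ref{split} follows Bach \cite{Ba}, and
stands in for the bound of Bach and Sorenson \cite{BaSo} quoted in \cite{EKN}.
Lemma \ref{zero} is an explicit form of an argument of Hecke (see \cite{Lan}).
The influence of the ideals of small norm on a real zero is studied in
\cite{GoSc}. The passage to a biquadratic field is due to Landau and Siegel
\cite{Lan,Si}, and a simple proof of Tatuzawa's theorem was already given by
Louboutin \cite{Lo}. The inequality in Lemma \ref{rank} and its equality case
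are treated by Sueyoshi \cite{Sue}. Our contribution is the convexity proof of
Lemma \ref{one}, and the observation that the $4$-rank and the ambiguous ideals
together bring the bound for exponent $4$ inside the table.

Recent preprints announce a zero-free half-plane \cite{OAI} and the Riemann
hypothesis (see \cite{Liu}) for Dirichlet $L$-functions. Either result excludes
the exceptional field in both theorems. They are far deeper than anything needed
here, and we do not use them.

\section{A small split prime}

For a totally imaginary field $F$ of degree $2n$ and discriminant $d_F$ put
$$A=A_F:=\frac{\sqrt{|d_F|}}{(2\pi)^n},\qquad Z_F(s):=A^s\,\Gamma(s)^n\zeta_F(s).$$

\begin{lemma}\label{split}
Assume ERH and let $|D|\ge X$. Then some prime $p<(2\log|D|)^2$ splits in $K$.
\end{lemma}

\begin{proof}
Put $\ell:=\log|D|>47$ and $y:=2\ell$, and suppose that no prime $p<y^2$ splits.
The weight $w(u):=\sqrt u\,\min(\log u,\log(y^2/u))$ on $[1,y^2]$ has the Mellin
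transform
$$G(s)=\left(\frac{y^{s+1/2}-1}{s+1/2}\right)^2 .$$
This function is entire, and it is $O(|s|^{-2})$ for $\Re s\le2$. Integrating it
against $-\zeta_K'/\zeta_K$ and moving the line to the left gives the explicit
formula
\begin{equation}\label{explicit}
G(1)=\sum_{n<y^2}(1+\chi(n))\Lambda(n)w(n)+\sum_\rho G(\rho)+\sum_{m\ge0}G(-m),
\end{equation}
where $\rho=\frac12+i\gamma$ runs over the nontrivial zeros of $\zeta_K$.

Only powers of ramified primes and even powers of inert primes occur in the
first sum. Hence
$$\sum_{n<y^2}(1+\chi(n))\Lambda(n)\le\sum_{p\mid D}\log p+2\sum_{n\le y}\Lambda(n)
\le\ell+2y\log y .$$
Moreover $w(u)\le2y/e$. In the second sum $|G(\rho)|\le(y+1)^2/(1+\gamma^2)$, and
the Hadamard product of $s(s-1)Z_K(s)$ gives
$$\sum_\rho\frac1{1+\gamma^2}=\sum_\rho\Re\frac1{3/2-\rho}
=\frac83+\log A+\frac{\Gamma'}{\Gamma}\Bigl(\frac32\Bigr)
+\frac{\zeta_K'}{\zeta_K}\Bigl(\frac32\Bigr)<\frac\ell2+0.87 .$$
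The third sum is at most $4(\sqrt y-1)^2+\pi^2/2<4y$. Finally $G(1)>0.44y^3$.
Dividing \eqref{explicit} by $y^2$ we get
$0.88\ell<0.52\ell+1.5\log(2\ell)+1.4$, which is false for $\ell>47$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We argue as in \cite{BoKi,We}. Let $\idp$ lie over the prime $p$ of
Lemma \ref{split}. The ideal $\idp^{E(D)}$ has a generator $(a+b\sqrt D)/2$, and
$b\ne0$ because $\idp\ne\overline\idp$. Taking norms gives $|D|\le4p^{E(D)}$. If
$E(D)\le5$, it follows that $(|D|/4)^{1/10}<2\log|D|$. At $|D|=X$ the left side
exceeds $97$ and the right side is below $95$, and their quotient increases
with $|D|$. This is a contradiction.
\end{proof}

\section{Using real zeros}

Let $F$ be totally imaginary of degree $2n$, and let $\lambda>0$ be the residue
of $Z_F$ at $1$. Hecke's integral formula \cite[Chapter XIII]{La} states that
\begin{equation}\label{hecke}
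Z_F(s)=I(s)-\frac{\lambda}{s(1-s)},
\end{equation}
where $I$ is the entire function
$$I(s)=\sum_{\ida}\int_{Y\ge1}
\exp\Bigl(-\Bigl(\frac{\Nm\ida}{A}\Bigr)^{1/n}(y_1+\dots+y_n)\Bigr)
\bigl(Y^s+Y^{1-s}\bigr)\frac{dy_1\cdots dy_n}{Y}.$$
Here $\ida$ runs over the nonzero integral ideals of $F$, the $y_i$ are positive,
and $Y=y_1\cdots y_n$. For $F=K$ and $D<-4$ the class number formula gives
$\lambda=h(D)/2$.

With $n=1$ the formula shows that a small class number forces a real zero.

\begin{lemma}\label{zero}
Let $D<-4$, let $0<\delta\le\frac1{4\log|D|}$, and let $S$ be a finite set of
nonzero integral ideals of $K$. If
$$h(D)<\delta\sum_{\ida\in S}\Bigl(\frac{0.28\sqrt{|D|}}{\Nm\ida}-2\Bigr),$$
then $L(s,\chi)$ has a zero in $(1-\delta,1)$.
\end{lemma}

\begin{proof}
Suppose not, and put $s:=1-\delta>\frac12$. Then $L(s,\chi)\ge0$ and
$\zeta(s)<0$, so $Z_K(s)\le0$. By \eqref{hecke} this means
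$h(D)\ge2s\delta I(s)$. All terms of $I(s)$ are positive, and the term of $\ida$
is at least
$$\int_1^\infty e^{-y\Nm\ida/A}y^{s-1}\,dy
\ge\Gamma(s)\Bigl(\frac A{\Nm\ida}\Bigr)^s-\frac1s\ge\frac{A^s}{\Nm\ida}-\frac1s .$$
Since $s(2\pi)^\delta\ge1$ and $|D|^{-\delta/2}\ge e^{-1/8}$, we have
$2sA^s\ge e^{-1/8}\sqrt{|D|}/\pi>0.28\sqrt{|D|}$. Summing over $S$ contradicts
the hypothesis.
\end{proof}

With $n=2$ the formula shows that only one field can have such a zero.

\begin{lemma}\label{one}
Let $B\ge e^{11.2}$ and put
$$\eta_B(D):=\frac1{4\log B}\Bigl(\frac B{|D|}\Bigr)^{\frac1{2\log B}}.$$
There is at most one $D$ with $|D|\ge B$ for which $L(s,\chi_D)$ has a zero in
$[1-\eta_B(D),1)$.
\end{lemma}

\begin{proof}
Suppose that $D_1,D_2$ are two such discriminants, with zeros $1-x_1$ and
$1-x_2$. Write $|D_i|=B^{1+u_i}$ with $0\le u_1<u_2$, and put
$$a_i:=\eta_B(D_i)=\frac{e^{-u_i/2}}{4\log B},\qquad
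\ell:=\log(D_1D_2)=(2+u_1+u_2)\log B .$$
Thus $0<x_i\le a_i<1/44$. Let $F:=\Q(\sqrt{D_1},\sqrt{D_2})$, and let
$D_3\le D_1D_2$ be the discriminant of its real quadratic subfield. Then
$\zeta_F(s)=\zeta(s)\prod_{i=1}^3L(s,\chi_{D_i})$ and $d_F=D_1D_2D_3$. In
particular $1800<A<e^\ell/39$.

Formula \eqref{hecke} gives $I(2)<Z_F(2)\le\zeta(2)^4A^2<7.4A^2$. The unit ideal
and the region $y_1,y_2\ge1$ give $I(1)\ge Ae^{-2/\sqrt A}>0.9A$. By H\"older's
inequality $\log I$ is convex on the real line. Hence
$$(\log I)'(s)\le\log I(2)-\log I(1)<\log(9A)<\ell-1.1\qquad(s\le1).$$
So the function $g(x):=\log\bigl(x(1-x)I(1-x)\bigr)$ satisfies
\begin{equation}\label{slope}
g'(x)\ge\frac1x-\ell\qquad(0<x\le a_1).
\end{equation}
By \eqref{hecke} we have $g(x_1)=g(x_2)=\log\lambda$. If $x_1=x_2$, then the zero
of $\zeta_F$ is multiple, and so $g'(x_1)=0$.

We have $\ell a_2\le\frac12(1+u_2)e^{-u_2/2}<1$. Thus $g'>0$ on $(0,a_2]$, which
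forces $x_2\le a_2<x_1\le a_1$. Integrating \eqref{slope} gives
\begin{equation}\label{concave}
0=g(x_1)-g(x_2)\ge g(x_1)-g(a_2)\ge\varphi(x_1),
\end{equation}
where $\varphi(x):=\log(x/a_2)-\ell(x-a_2)$. Put $v:=u_2-u_1$. From
$1-e^{-v/2}<\min(v/2,1)$ we get
$$\ell(a_1-a_2)=\frac{(2+2u_1+v)(1-e^{-v/2})}{4e^{u_1/2}}
<\frac{(2+u_1)v}{4e^{u_1/2}}\le\frac v2=\log\frac{a_1}{a_2}.$$
So $\varphi(a_1)>0$. Since $\varphi$ is concave and $\varphi(a_2)=0$, it is
positive on $(a_2,a_1]$. This contradicts \eqref{concave}.
\end{proof}

\section{Fields of exponent dividing $2^r$}

From now on $k$ denotes the number of primes dividing $D$. By genus theory,
$\Cl(D)$ has $2$-rank $k-1$.

\begin{proof}[Proof of Theorem \ref{power}]
Put $B:=d_N$ and $\alpha:=\frac12-\frac1{\log B}$. Let $E(D)\mid2^r$ and
$|D|=B^{1+u}$ with $u\ge0$. We have $2^{r(k-N)}\le(|D|/B)^\alpha$. This is clear
for $k\le N$, and for $k>N$ it follows from $|D|\ge Bp_N^{k-N}$ and
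$p_N^\alpha\ge2^r$. With $\delta:=e^{-u}/(4\log B)$ we obtain
$$h(D)\le2^{r(k-1)}\le\frac{0.655}{\pi e}\cdot\frac{\sqrt B}{\log B}
\Bigl(\frac{|D|}B\Bigr)^\alpha<0.31\,\delta\sqrt{|D|}
<\delta\bigl(0.35\sqrt{|D|}-4\bigr).$$
Since $e^u\ge1+u$, we have $\delta\le\frac1{4\log|D|}$. Lemma \ref{zero} with
$S=\{(1),(2)\}$ gives a Siegel zero in $(1-\delta,1)$. Since
$\delta\le\eta_B(D)$, Lemma \ref{one} allows this for at most one $D$.
\end{proof}

\section{Fields of exponent dividing $4$ or $8$}

\subsection{The $4$-rank}
Write $D=q_1^*\cdots q_k^*$ as a product of prime discriminants. Here
$q^*=(-1)^{(q-1)/2}q$ for an odd prime $q$, and $2^*$ is one of $-4,8,-8$. The
number $t$ of negative factors is odd. Let $M=(m_{ij})$ be the $k\times k$ matrix
over $\F_2$ with row sums zero and $(-1)^{m_{ij}}=\jac{q_j^*}{q_i}$ for $i\ne j$.
R\'edei's theorem \cite{Red} states that $\Cl(D)$ has $4$-rank
$r_4=k-1-\Rank M$.

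\begin{lemma}\label{rank}
We have $\Rank M\ge(t-1)/2$. If $15\mid D$, then $\Rank M\ge(t+1)/2$.
\end{lemma}

\begin{proof}
Let $M_0$ be the principal submatrix belonging to the odd primes, and let
$t'\in\{t-1,t\}$ be the number of $q_i\equiv3\pmod4$. By quadratic reciprocity,
the $(i,j)$ entry of $T:=M_0+M_0^{\top}$ is $1$ exactly when $i\ne j$ and
$q_i\equiv q_j\equiv3\pmod4$. The kernel of this $t'\times t'$ block is zero for
even $t'$, and is spanned by $(1,\dots,1)$ for odd $t'$. Therefore
$$t-1=\Rank T\le2\Rank M_0\le2\Rank M .$$
If equality holds throughout, a comparison of dimensions shows that the
inclusion $\ker M_0\cap\ker M_0^{\top}\subseteq\ker T$ is an equality. For
$15\mid D$ this is impossible. The column of the prime $5$ is zero in $T$, but it
is nonzero in $M_0$ because $\jac53=-1$.
\end{proof}

\subsection{Bounding the class number}
Put $P(D):=\prod_{q\mid D}(1+1/q)$. The ambiguous ideals contribute this factor
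to the sum in Lemma \ref{zero}, so we may allow it in the upper bound. We
maximize one prime at a time, as in the usual estimate for the divisor function.

\begin{lemma}\label{upper}
If $E(D)\mid4$, then $h(D)\le5.82\,P(D)|D|^{1/3}$. If $E(D)\mid8$, then
$h(D)\le3700\,P(D)|D|^{2/5}$.
\end{lemma}

\begin{proof}
Let $(c,\alpha)$ be $(4,\frac13)$ or $(8,\frac25)$, and let $E(D)\mid c$. Put
$\theta:=2/c$ if $15\mid D$, and $\theta:=1$ otherwise. Lemma \ref{rank} gives
$$h(D)\le2^{k-1}(c/2)^{r_4}=c^{k-1}(2/c)^{\Rank M}
\le\theta\,c^{k-t}(2c)^{(t-1)/2}.$$
Put $c_q:=c$ if $q^*>0$ and $c_q:=\sqrt{2c}$ if $q^*<0$. Then
\begin{equation}\label{product}
\frac{h(D)}{P(D)|D|^\alpha}\le\frac\theta{\sqrt{2c}}\prod_{q\mid D}f(q),
\qquad f(q):=\frac{c_q}{(1+1/q)\,|q^*|^\alpha}.
\end{equation}
The function $f$ decreases along the primes $q\equiv1\pmod4$, and also along the
primes $q\equiv3\pmod4$. For $c=4$ it is below $1$ at $q=23$, and at $q=61$
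because $64\cdot61^2<62^3$. For $c=8$ it is below $1$ at $q=31$ and $q=181$.
Table \ref{tab} gives upper bounds for the remaining values. For $q=2$ the
largest value occurs at $2^*=8$.

\begin{table}[ht]
\small
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|ccccccccccccc}
$q$&2&3&5&7&11&13&17&19&23&29&37&41&53\\ \hline
$c=4$&1.34&1.48&1.95&1.30&1.17&1.58&1.47&1.01&1&1.26&1.17&1.14&1.05\\
$c=8$&2.33&1.94&3.51&1.61&1.41&2.67&2.44&1.18&1.10&2.02&1.84&1.77&1.61
\end{tabular}

\medskip
\begin{tabular}{c|ccccccccccc}
$q$&61&73&89&97&101&109&113&137&149&157&173\\ \hline
$c=8$&1.53&1.42&1.32&1.28&1.26&1.22&1.20&1.11&1.08&1.06&1.02
\end{tabular}

\medskip
\caption{Upper bounds for $f(q)$}\label{tab}
\end{table}

We have $f(3)\le f(5)$ and $(2/c)f(3)\le1\le f(5)$. So $\theta$ and the primes
$3$ and $5$ together contribute at most $f(5)$ to \eqref{product}, whichever of
them divide $D$. The product of the entries with $q\ne3$ is less than $16.46$ for
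$c=4$, and less than $14600$ for $c=8$. Dividing by $\sqrt{2c}$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $D$ satisfy the condition of the theorem. Let $S$ consist of the ideals
$m\idd$, where $1\le m\le10$ and $\idd$ is a possibly empty product of distinct
ramified prime ideals. These $10\cdot2^k$ ideals are distinct, and
$$\sum_{\ida\in S}\frac1{\Nm\ida}=P(D)\sum_{m=1}^{10}\frac1{m^2}>1.549\,P(D).$$
Also $2^k\le|D|^{1/4}\prod_{q\le13}2q^{-1/4}<5|D|^{1/4}$. As $|D|>10^{20}$, it
follows that $2|S|<0.001\sqrt{|D|}$. Hence
\begin{equation}\label{lower}
\sum_{\ida\in S}\Bigl(\frac{0.28\sqrt{|D|}}{\Nm\ida}-2\Bigr)>0.43\,P(D)\sqrt{|D|}.
\end{equation}
Put $\delta:=13.6\,|D|^{-1/6}$ if $E(D)\mid4$, and $\delta:=10^4|D|^{-1/10}$ if
$E(D)=8$. In both cases Lemma \ref{upper} gives
\begin{equation}\label{small}
h(D)<0.43\,\delta P(D)\sqrt{|D|}.
\end{equation}

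We claim that $\delta$ is smaller than both $\frac1{4\log|D|}$ and $\eta_X(D)$.
The quotient of $\delta$ by either quantity decreases for $|D|\ge X$, so it is
enough to check the left end of each range. At $|D|=X>2600^6$ we have
$\delta<0.00524$, while both quantities exceed $0.00529$. At $|D|=10^{70}$ we
have $\delta=0.001$, while both exceed $0.0015$.

By \eqref{lower}, \eqref{small} and Lemma \ref{zero}, the function $L(s,\chi_D)$
has a Siegel zero in $(1-\delta,1)$. By Lemma \ref{one} with $B=X$, this happens
for at most one $D$.
\end{proof}

\begin{remark}
At $|D|=X$, the bound of Lemma \ref{upper} for exponent $8$ is too large for this
argument by a factor of more than $10^4$. To close the remaining range in the
same way one would need much better information on the $4$-rank or the $8$-rank
than Lemma \ref{rank} provides.
\end{remark}

\end{document}
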